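\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\enc}{enc}
\newcommand{\Oh}{\mathcal{O}}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{Equivalent Orbits via Cyclic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetry breaking in SAT benefits from knowing which orbits of a group are equivalent, that is, permuted in the same way by every symmetry. Anders, Schweitzer and Soos showed that, given an invariant unique cycle on each orbit, the equivalent orbits can be computed in time quasi-linear in the sparse encoding of the input. Their proof builds an auxiliary graph and shows that color refinement finds the orbits of its automorphism group.

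We give a short, self-contained proof that needs neither the graph nor color refinement. One pass over the generators extends each cycle to its whole orbit. Each orbit then spells a cyclic word, and two orbits are equivalent exactly when their words agree. The only subroutines are breadth-first search and radix sort. With standard string algorithms, the runtime becomes linear.
\end{abstract}

\section{Introduction}
The variables of a symmetric SAT formula can often be arranged in a matrix whose rows are interchangeable. Tools such as \textsc{BreakID}~\cite{breakid} and \textsc{satsuma}~\cite{satsuma} look for such matrices because their symmetries can be broken completely by few constraints. Symmetry detection, however, only delivers a list of generators. One way to recover a matrix from this list is to find the orbits on which the group acts in the same way, and to align them point by point.

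Anders, Schweitzer and Soos~\cite{ass} study this task among several others on the SAT-symmetry interface. Their final and most involved result is the following~\cite[Theorem~10]{ass}. Given a unique cycle per orbit, the partition into equivalent orbits can be computed in instance-quasi-linear time. Afterwards, two equivalent orbits can be aligned in time linear in their size.

Their proof encodes the generators in a \emph{cycle type graph} and identifies its automorphisms with the centralizer of the group. It then extends the given cycles and uses them to enhance the graph. The main effort goes into showing that color refinement computes the orbit partition of the enhanced graph. This requires an analysis of how color classes are spaced along the cycles of each generator~\cite[Lemma~9]{ass}.

\medskip
\noindent\textbf{Contributions.}
We reprove this theorem under the same hypothesis, using no result of~\cite{ass}. The proof has three steps.

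\emph{Step~1.} We insert the missing points of each orbit into its cycle, one at a time. Since a generator never sends two points to the same place, no ties have to be broken (Lemma~\ref{lem:extend}).

\emph{Step~2.} We label each point by how far the generators move it along its cycle. A single identity shows that two points can be aligned exactly when the words read from them are equal (Lemma~\ref{lem:words}). This replaces both auxiliary graphs and the analysis of color refinement.

\emph{Step~3.} We compare all these words at once by repeated doubling (Theorem~\ref{thm:main}).

The argument is complete at this point. We also show how to remove the logarithmic factor, which improves the bound of~\cite{ass} to instance-linear time (Corollary~\ref{cor:linear}).

\section{Preliminaries and Related Work}

\noindent\textbf{Permutation Groups.}
Throughout, $\Gamma\le\Sym(\Omega)$ is generated by an ordered list $S=(s_1,\dots,s_m)$ of non-identity permutations, and $n\coloneqq|\Omega|$. An \emph{arc} is a pair $(x,i)$ with $s_i(x)\neq x$. Its \emph{tail} is $x$ and its \emph{head} is $s_i(x)$. Since $\Omega$ is finite, the points reachable from $x$ along arcs form the orbit of~$x$.

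\begin{definition}
A \emph{matching} of orbits $\Delta,\Delta'$, possibly equal, is a bijection $b\colon\Delta\to\Delta'$ with $b(s_i(x))=s_i(b(x))$ for all $x\in\Delta$ and all $i$. The orbits are \emph{equivalent} if they have a matching.
\end{definition}

A matching commutes with all products of generators, and so with all of $\Gamma$. Hence this is the usual notion of equivalence~\cite[Subsection~6.1.2]{seress}.

As a running example, we take $s_1=(1,2)(5,7)$ and $s_2=(2,3,4)(5,8,6)$. The orbits are $\{1,2,3,4\}$ and $\{5,6,7,8\}$.

\medskip
\noindent\textbf{Sorting.}
We use radix sort in its textbook form.

\begin{fact}[see {\cite[Section~3.2]{ahu}}]\label{fact:sort}
Nonempty strings of total length $L$ over $\{0,\dots,K\}$ can be sorted lexicographically in time $\Oh(K+L)$.
\end{fact}

Within the same time we can give each string its \emph{rank}, which is its position among the distinct strings in sorted order.

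\medskip
\noindent\textbf{Related Work.}
Testing two orbits for equivalence is the transitive case of the \emph{simultaneous conjugacy problem}. Classical algorithms solve it in time $\Oh(mn^2)$. Brodnik, Malni\v{c} and Po\v{z}ar~\cite{bmp} review these and obtain $\Oh(n^2\log m/\log n+mn\log n)$.

Our proof combines ideas from three sources. The plan of extending the given cycles and measuring distances along them is that of~\cite{ass}, and Step~1 is a simplified form of their cycle overlap algorithm. The encoding in Step~2 is due to~\cite[Section~6]{bmp}. There it is used to compare two transitive tuples in time $\Oh(mn)$ when one of the generators is an $n$-cycle. The doubling in Step~3 is due to Karp, Miller and Rosenberg~\cite{kmr}. What we add is the insertion rule and the observation that these pieces give the whole theorem, for short cycles, sparse generators and all orbits at once.

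\section{Computational Setting}\label{sec:setting}

\noindent\textbf{Input and Runtime.}
We work on a word RAM. Generators are given in cycle notation without fixed points, so their total size is $\enc(S)\coloneqq\sum_i|\supp(s_i)|$. This is also the number of arcs. We put $N\coloneqq n+\enc(S)$ and note that $m\le N$. One pass over $S$ gives every point the list of its outgoing arcs, ordered by $i$.

In~\cite{ass} the input is a \emph{joint graph/group pair} $(G,S)$, meaning that $\Omega=V(G)$ and $\Gamma=\Aut(G)$. A runtime is \emph{instance-linear} or \emph{instance-quasi-linear} if it is linear or quasi-linear in the total size of the input, which is at least $N$. We never look at $G$.

\medskip
\noindent\textbf{Invariant Cycles.}
We state the hypothesis in the form in which we use it.

\begin{definition}\label{def:system}
A \emph{cycle system} assigns to each orbit $\Delta$ a directed cycle $C_\Delta$ on a nonempty subset of $\Delta$. It is \emph{invariant} if every matching $\Delta\to\Delta'$ maps $C_\Delta$ onto $C_{\Delta'}$ as a directed cycle.
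\end{definition}

The unique cycles of~\cite[Section~7.2]{ass} form such a system. They are assumed there to be invariant, taken over all orbits together. This means that their product $c$ commutes with the centralizer of $\Gamma$ in $\Sym(\Omega)$. Now any matching $b\colon\Delta\to\Delta'$ extends to an element of the centralizer: use $b^{-1}$ on $\Delta'$ if $\Delta'\ne\Delta$, and fix all remaining points. This element commutes with $c$, so it maps the only nontrivial cycle of $c$ in $\Delta$ onto the only one in $\Delta'$. Orbits of size one receive the cycle of length one.

\medskip
\noindent\textbf{Choosing the Cycles.}
Invariance is easy to arrange when the cycles come from group elements. Suppose that on each orbit $\Delta$ with $|\Delta|>1$, some $s_i$ has exactly one cycle of some length $\ell>1$. Let $C_\Delta$ be the cycle belonging to the lexicographically least such pair $(i,\ell)$. A matching $\Delta\to\Delta'$ maps the $\ell$-cycles of $s_i$ in $\Delta$ bijectively to those in $\Delta'$. So both orbits select the same pair, and the selected cycles correspond.

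The selection takes time $\Oh(N)$, by sorting the triples $(\Delta,i,\ell)$ of all listed cycles. Further group elements, such as random ones, can be used by appending them to $S$. In our example, the rule selects $(1,2)$ and $(5,7)$.

\section{Equivalent Orbits}\label{sec:main}
Algorithm~\ref{alg:main} shows the entire procedure. We discuss its three steps in turn.

\begin{algorithm}[t]
\caption{Compute which points can be matched.}\label{alg:main}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{generators $s_1,\dots,s_m$ and an invariant cycle system}
\Output{coloring $\pi$ of $\Omega$, permutation $\sigma$ whose cycles span the orbits}
\tcp{Step 1: extend the cycles}
$d(x)\coloneqq$ length of a shortest path of arcs from a given cycle to $x$, for all $x$\;
\For{\textup{each arc $(x,i)$, in lexicographic order of $(d(x),i)$}}{
  \lIf{\textup{$s_i(x)$ lies on no cycle}}{insert $s_i(x)$ directly after $x$}
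}
$\sigma\coloneqq$ the permutation formed by the resulting cycles\;
\tcp{Step 2: label the points (Section~\ref{sec:words})}
$\pi(x)\coloneqq$ rank of the label $\lambda(x)$, for all $x$\;
\tcp{Step 3: compare the words}
$\tau\coloneqq\sigma$\;
\For{$k=1,\dots,\lceil\log_2 n\rceil$}{
  $\pi(x)\coloneqq$ rank of the pair $(\pi(x),\pi(\tau(x)))$, for all $x$ at once\;
  $\tau\coloneqq\tau\circ\tau$\;
}
\Return{$\pi,\sigma$}\;
\end{algorithm}

\subsection{From Unique Cycles to Spanning Cycles}

\begin{lemma}\label{lem:extend}
Step~1 runs in time $\Oh(N)$ and produces an invariant cycle system in which each $C_\Delta$ contains all of $\Delta$.
\end{lemma}

\begin{proof}
The step consists of one breadth-first search, one radix sort, and at most one insertion into a linked list per arc. This gives the runtime.

Call the processing of the arcs $(x,i)$ with $d(x)=t$ and fixed $i$ \emph{round} $(t,i)$. Every point at distance $t+1$ is the head of an arc whose tail is at distance $t$. By induction on $t$, all points at distance at most $t$ therefore lie on a cycle before round $(t,1)$. So every insertion is possible, and the final cycles span the orbits.

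Within round $(t,i)$, the tails are distinct and already lie on cycles. The heads are distinct because $s_i$ is injective. Hence the order within the round is irrelevant. The round inserts $s_i(x)$ directly after $x$ for exactly those $x$ with $d(x)=t$ for which $s_i(x)$ was on no cycle when the round began.

Let $b\colon\Delta\to\Delta'$ be a matching. It preserves the arcs and the initial cycles, and hence $d$. Suppose that $b$ maps $C_\Delta$ onto $C_{\Delta'}$ before round $(t,i)$. Since $b(s_i(x))=s_i(b(x))$, the round inserts a point after $x$ exactly when it inserts one after $b(x)$, and $b$ maps the first new point to the second. Thus $b$ still maps $C_\Delta$ onto $C_{\Delta'}$ after the round.
\end{proof}

In terms of $\sigma$, the lemma says that $\sigma$ is a single cycle on each orbit and that every matching commutes with $\sigma$. In our example, round $(0,2)$ inserts $3$ and $8$, and round $(1,2)$ inserts $4$ and $6$. We obtain $\sigma=(1,2,3,4)(7,5,8,6)$.

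\subsection{From Spanning Cycles to Words}\label{sec:words}
For a point $x$ in an orbit $\Delta$, define the \emph{offset} $\delta_i(x)\in\{0,\dots,|\Delta|-1\}$ by
\[
  s_i(x)=\sigma^{\delta_i(x)}(x).
\]
The \emph{label} $\lambda(x)$ is the string consisting of $|\Delta|$, followed by $i,\delta_i(x)$ for each arc $(x,i)$ in increasing order of $i$. The omitted offsets are exactly those equal to zero. So two points have the same label if and only if their orbits have the same size and all their offsets agree. The \emph{word} of $x$ is the periodic sequence
\[
  w(x)\coloneqq\bigl(\lambda(x),\ \lambda(\sigma(x)),\ \lambda(\sigma^2(x)),\ \dots\bigr).
\]

\begin{lemma}\label{lem:words}
Some matching maps $x$ to $y$ if and only if $w(x)=w(y)$. In that case, the matching is $\sigma^j(x)\mapsto\sigma^j(y)$.
\end{lemma}

\begin{proof}
Let $x\in\Delta$ and $y\in\Delta'$. Either condition implies $|\Delta|=|\Delta'|$, so we assume this. Then $b\colon\sigma^j(x)\mapsto\sigma^j(y)$ is the only bijection $\Delta\to\Delta'$ that maps $x$ to $y$ and commutes with $\sigma$. By Lemma~\ref{lem:extend}, it is the only candidate for the matching. For all $u\in\Delta$ and all $i$,
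\[
  b(s_i(u))=\sigma^{\delta_i(u)}(b(u))
  \qquad\text{and}\qquad
  s_i(b(u))=\sigma^{\delta_i(b(u))}(b(u)).
\]
As $\sigma$ is a single cycle on $\Delta'$, these two points coincide exactly when $\delta_i(u)=\delta_i(b(u))$. So $b$ is a matching if and only if $\lambda(u)=\lambda(b(u))$ for all $u\in\Delta$, which says that $w(x)=w(y)$.
\end{proof}

In our example, the offsets $(\delta_1,\delta_2)$ read $(1,0),(3,1),(0,1),(0,2)$ both along $1,2,3,4$ and along $7,5,8,6$. Writing these two lists one above the other gives the matching.

\subsection{From Words to Equivalent Orbits}
It remains to decide which words are equal.

\begin{theorem}\label{thm:main}
Given $S$ and an invariant cycle system, one can compute in time $\Oh(\enc(S)+n\log n)$
\begin{enumerate}
\item a coloring $\pi$ of $\Omega$ with $\pi(x)=\pi(y)$ if and only if some matching maps $x$ to $y$, and
\item the partition of the orbits into equivalence classes.
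\end{enumerate}
Afterwards, a matching of any two equivalent orbits $\Delta_1,\Delta_2$ can be computed in time $\Oh(|\Delta_1|)$.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:main}. Step~1 takes time $\Oh(N)$ by Lemma~\ref{lem:extend}. Once the points are numbered along each cycle, an offset is a difference of two numbers modulo $|\Delta|$. The labels have total length $n+2\enc(S)$ and entries at most $N$. So Step~2 takes time $\Oh(N)$ by Fact~\ref{fact:sort}. Ranks are at most $n$, so each iteration of Step~3 takes time $\Oh(n)$.

By induction, after $k$ iterations we have $\tau=\sigma^{2^k}$, and $\pi(x)=\pi(y)$ holds exactly when $w(x)$ and $w(y)$ agree in their first $2^k$ letters. At the end $2^k\ge n$. The first letter of a word records a period of that word, and this period is at most $n$. Hence $\pi(x)=\pi(y)$ if and only if $w(x)=w(y)$. Lemma~\ref{lem:words} now gives the first claim.

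Pick in each orbit $\Delta$ a point $x_\Delta$ of least color. Equivalent orbits have the same set of colors, so $\Delta\equiv\Delta'$ implies $\pi(x_\Delta)=\pi(x_{\Delta'})$, where $\equiv$ denotes equivalence. The converse holds by the first claim. Sorting the orbits by $\pi(x_\Delta)$ thus gives the second claim.

Finally, store each orbit as the list $x_\Delta,\sigma(x_\Delta),\dots,\sigma^{|\Delta|-1}(x_\Delta)$. By Lemma~\ref{lem:words}, pairing the lists of two equivalent orbits position by position is a matching.
\end{proof}

For a joint graph/group pair this runtime is instance-quasi-linear. Together with Section~\ref{sec:setting}, this proves~\cite[Theorem~10]{ass}. The color classes of $\pi$ are the orbits of the centralizer, so $\pi$ is also the same partition of $\Omega$ that is computed there.

\medskip
\noindent\textbf{Linear Runtime.}
Only the doubling costs more than $\Oh(N)$. It can be replaced by two classical string algorithms.

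\begin{fact}[\cite{booth,kmp}]\label{fact:rotation}
For a word of length $q$ over an ordered alphabet with constant-time comparisons, one can find in time $\Oh(q)$ a starting position of its lexicographically least rotation, and the least $p>0$ such that rotation by $p$ fixes the word.
\end{fact}

Here $p$ is the first positive shift at which the word occurs in two consecutive copies of itself.

\begin{corollary}\label{cor:linear}
Theorem~\ref{thm:main} holds with runtime $\Oh(\enc(S)+n)$.
\end{corollary}

\begin{proof}
After Step~2, read the ranks of the labels once around each cycle $C_\Delta$. By Fact~\ref{fact:rotation}, find the least rotation $u_\Delta$ of this word, a point $y_\Delta$ at which it starts, and its least rotation period $p_\Delta$. The words $u_\Delta$ have total length $n$, so we can rank them in time $\Oh(n)$. Color $\sigma^j(y_\Delta)$ with the rank of the pair $(\text{rank of }u_\Delta,\ j\bmod p_\Delta)$. Two points receive the same color exactly when reading once around their cycles from them gives the same word. This is the property of Step~3 that the proof of Theorem~\ref{thm:main} uses.
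\end{proof}

\section{Conclusion and Future Work}
Given invariant cycles, finding equivalent orbits is a problem about cyclic words, and it can be solved in linear time. The proof uses no property of the group, of the graph, or of the lengths of the cycles.

Like~\cite{ass}, we do need the cycles as input. An invariant cycle system need not exist: the matchings of an orbit with itself act faithfully as rotations of the spanning cycle, so they must form a cyclic group. It would be interesting to know whether equivalent orbits can be found in instance-quasi-linear time without this hypothesis.

\end{document}
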